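\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Cfq}{C_{{\mathbb F}_q}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\Large\bf The finest block diagonalization of the Laplacian\\ of the vector space analog of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan counted the spanning trees of the Hasse diagram $\Cfq(n)$ of the lattice of subspaces of $\F_q^n$ by reducing its Laplacian to small tridiagonal blocks. He asked for the eigenvalues of these blocks, in order to obtain a closed formula.

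A reflection splits each block in two. We show that, once the eigenvalue $0$ is removed, nothing more can be done: for all $n$, the characteristic polynomial of every half block is irreducible over $\C(\sqrt q)$ and has the full symmetric group as its Galois group. Thus the Laplacian eigenvalues, as functions of $q$, can all be expressed by radicals if and only if $n\le 8$. We also show that, with finitely many exceptional pairs $(n,q)$, every graph $\Cfq(n)$ with $n\ge 9$ has a Laplacian eigenvalue that cannot be expressed by radicals over $\Q$.
\end{abstract}

\section{Introduction}

An explicit block diagonalization replaces a matrix of exponential size by a short list of small matrices. If their eigenvalues can be written down, the determinant becomes a product of explicit factors, as in the formula $\prod_{k=2}^n(2k)^{\binom nk}$ for the number of spanning trees of the $n$-cube. If they cannot be found, one would like to know whether there is anything to find. In this paper we use Galois theory to decide this for the vector space analog of the $n$-cube.

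The graph $\Cfq(n)$ has the subspaces of $\F_q^n$ as vertices, two being adjacent when one is a hyperplane in the other. Write $c(\Cfq(n))$ for its number of spanning trees, and put $[a]=1+q+\cdots+q^{a-1}$ and $v=\sqrt q$. For $0\le k\le n/2$ put $m=n-2k$, and let $N_k$ act on vectors $(u_0,\ldots,u_m)$ by
\[
(N_ku)_i=([k+i]+[n-k-i])\,u_i-v^k[i]\,u_{i-1}-v^k[m-i]\,u_{i+1}.
\]
Up to a diagonal similarity this is the matrix $N(k,n-k,n)$ of Srinivasan {\bf\cite{s1}}. He proved (Theorem 1.2 and Section 4 of {\bf\cite{s1}}) that the Laplacian of $\Cfq(n)$ is similar to the direct sum of the $N_k$, with $N_k$ taken $\qb nk-\qb n{k-1}$ times, and that
\begin{equation}\label{old}
c(\Cfq(n))=[1][2]\cdots[n]\prod_{k=1}^{\lfloor n/2\rfloor}(\det N_k)^{\qb nk-\qb n{k-1}}.
\end{equation}
He asked for the eigenvalues of $N_k$. Later he gave a positive combinatorial formula for $\det N_k$ {\bf\cite{s2}}, and Ghosh and Srinivasan {\bf\cite{gs}} found a product formula for a weighted count of the spanning trees. Both papers record that the Laplacian eigenvalues are unknown. Our results are as follows.

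One further reduction is elementary. Since $N_k$ commutes with reversal of the coordinates, it is the direct sum of its restrictions $N_k^{\pm}$ to the vectors with $u_{m-i}=\pm u_i$. These have sizes $\lfloor m/2\rfloor+1$ and $\lceil m/2\rceil$. So each determinant in (\ref{old}) equals $\det N_k^+\det N_k^-$, for example
\begin{align*}
n=3,\ k=1:&\quad (2+q-v)(2+q+v),\\
n=4,\ k=1:&\quad (4+4q+2q^2+2q^3)(2+q+q^2),\\
n=5,\ k=2:&\quad (2+q+q^2)(2+3q+q^2).
\end{align*}
Let $\chi^\pm_{n,k}(x)\in\Z[v][x]$ be the characteristic polynomial of $N_k^\pm$. In the case of $N_0^+$ we remove the factor $x$ that comes from the constant vector. In Section 3 we prove that this is the last possible reduction.

\begin{thm}\label{main}
Let $v$ be an indeterminate and $q=v^2$. For all $n\ge1$, all $0\le k\le n/2$ and both signs, the Galois group of $\chi^\pm_{n,k}$ over $\C(v)$ is the symmetric group $S_d$, where $d=\deg\chi^\pm_{n,k}$. In particular, every nonconstant $\chi^\pm_{n,k}$ is irreducible over $\C(v)$.
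\end{thm}

The largest degree that occurs is $\deg\chi^-_{n,0}=\lceil n/2\rceil$. Since $A_d$ is transitive and perfect for $d\ge5$, we obtain the following.

\begin{cor}
If $\chi^\pm_{n,k}$ has degree at least $5$, it remains irreducible over every extension of $\C(q)$ by radicals that contains $v$. The Laplacian eigenvalues of $\Cfq(n)$, as algebraic functions of $q$, can all be expressed by radicals if and only if $n\le8$.
\end{cor}

This leaves open whether formulas exist for individual values of $q$. In Section 4 we prove a result that is uniform in $n$ and $q$.

\begin{thm}\label{num}
(i) Fix $m\ge1$. For all but finitely many pairs $(q,k)$, with $q\ge2$ an integer and $k\ge0$ even, $\chi^-_{m+2k,k}\in\Z[x]$ has Galois group $S_{\lceil m/2\rceil}$ over $\Q$.

(ii) For all but finitely many pairs $(n,q)$, with $n\ge9$ and $q$ a prime power, $\Cfq(n)$ has a Laplacian eigenvalue that cannot be expressed by radicals over $\Q$.
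\end{thm}

\noindent{\bf Remark} These theorems concern the blocks and their eigenvalues. They do not exclude further factorizations of the determinants, such as $\det N_1^+=2(1+q)(2+q^2)$ for $n=4$. We do not list the exceptions in Theorem \ref{num}, and we do not determine the Galois group of the product of all the $\chi^\pm_{n,k}$. The unimodality question in {\bf\cite{s1}} is not treated.

\medskip
\noindent{\bf Background and motivation} The proof of Theorem \ref{main} has two steps.

(i) {\em Generators.} At $q=0$ the blocks reduce to Chebyshev matrices. For each prime $p$ we study the open $p$-adic unit disc around $q=0$, and show that over any point of it at most four eigenvalues take part in collisions. This yields local Galois groups generated by permutations that move at most four points. The results are stated in Section 2 and proved in Section 5.

(ii) {\em Assembling the primes.} A function of the eigenvalues that is fixed by all the local groups is a power series with integer coefficients. The first perturbation coefficients of the eigenvalues are too small for this, which gives transitivity. We then establish primitivity and find a transposition.

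The idea of generating a Galois group by inertia groups that are transpositions comes from the treatment of trinomials by Osada {\bf\cite{o}}; see also Serre {\bf\cite[\S4.4]{se}}. We use it over a two dimensional base, where purity of the branch locus {\bf\cite{n}} is needed. Lemma \ref{darb} is a discrete Darboux transformation, the polynomial $f$ of Section 5 is a Jost function, and Section 4 uses the method of Runge {\bf\cite{r}}. Irreducibility questions for other spectral problems are studied by Eremenko and Gabrielov {\bf\cite{eg}}, by Bary-Soroker, Garzoni and Sodin {\bf\cite{bgs}} for random tridiagonal matrices, and by Shapiro {\bf\cite{sh}} for Jacobi pencils. We do not use their results.

\section{Half blocks and local Galois groups}

For independent variables $q,s$, define an operator $Y_m$ by
\[
(Y_mu)_i=(1-q^i)u_{i-1}+s(q^i+q^{m-i})u_i+(1-q^{m-i})u_{i+1},\qquad 0\le i\le m.
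\]
Let $P^\pm_m(y;q,s)$ be the characteristic polynomial of $Y_m$ on the vectors with $u_{m-i}=\pm u_i$. For $s=v^k$ we have $N_k=(2-sY_m)/(1-q)$, so we may study $P_m^\pm$ in place of $\chi^\pm_{n,k}$.

\begin{lemma}\label{darb}
For $m\ge1$ we have $P_m^+(y;q,1)=(y-2)P^-_{m-1}(y;q,q)$ and $P_m^-(y;q,1)=P^+_{m-1}(y;q,q)$.
\end{lemma}
\pf Let $s=1$ and $e_i=u_{i+1}-u_i$. Then $((Y_m-2)u)_i=(1-q^{m-i})e_i-(1-q^i)e_{i-1}$. Taking differences shows that the map $u\mapsto e$ carries $Y_m$ to $Y_{m-1}$ with $s=q$. This map is onto and interchanges the two signs. Its kernel consists of the constant vectors, on which $Y_m=2$. \qed

Thus the case $k=0$ reduces to the case $k=2$. Until the end of Section 3, and in Section 5, we take $k\ge1$. Fix $m$ and a sign, write $P$ for the corresponding polynomial, and assume $d=\deg P\ge2$. Put
\[
M=m+2,\qquad \eps=-1\ \mbox{ if }P=P_m^+,\qquad \eps=1\ \mbox{ if }P=P_m^-.
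\]
In the coordinates $u_0,\ldots,u_{d-1}$ the half block is tridiagonal. Its diagonal entries and the products of its opposite off-diagonal entries are
\begin{equation}\label{ab}
a_i=s(q^i+q^{m-i})\quad(0\le i<d),\qquad b_i=(1-q^i)(1-q^{m+1-i})\quad(1\le i<d),
\end{equation}
with two modifications. If $m$ is odd, $-\eps(1-q^d)$ is added to $a_{d-1}$. If $m$ is even and $\eps=-1$, then $b_{d-1}$ is doubled. In particular,
\begin{equation}\label{par}
P(-y;q,-s)=(-1)^dP(y;q,s)\qquad\mbox{for $M$ even.}
\end{equation}

Define polynomials by $Q_{j+1}=yQ_j-Q_{j-1}$. The initial pair $(Q_0,Q_1)$ is $(1,y+\eps)$ if $M$ is odd, $(1,y)$ if $M$ is even and $\eps=1$, and $(2,y)$ if $M$ is even and $\eps=-1$. Expanding the determinant along its first row gives
\begin{equation}\label{exp}
P\equiv Q_d-sQ_{d-1}+qQ_{d-2}\pmod{(q^2,sq)}.
\end{equation}
Let $\omega(z)$ be the product of those of $z-1$, $z+1$ that divide $z^M-\eps$ in $\Z[z]$. By induction on $d-j$,
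\begin{equation}\label{cheb}
\omega(z)z^dQ_{d-j}(z+z^{-1})=z^{M-j}-\eps z^j,\qquad 0\le j\le d.
\end{equation}
So $Q_d$ has the simple roots $\theta=z+z^{-1}$, where $z^M=\eps$ and $z\ne\pm1$. At such a root $Q_{d-2}=\theta Q_{d-1}$, and (\ref{cheb}) gives $Q_{d-1}/Q_d'=(4-\theta^2)/M$. Hence the roots of $P$ are power series $y_z=y_{1/z}$ in $q,s$ over $E=\Q(e^{\pi i/M})$, with
\begin{equation}\label{root}
y_z=\theta+w\,(s-q\theta)+\mbox{(terms of degree $\ge2$)},\qquad w=\frac{4-\theta^2}{M}.
\end{equation}

The next result controls the multiple roots of $P$. In it, dots stand for elements of the ideal $(q,s)$.

\begin{thm}\label{phi}
There is a series $\Phi\in\Z[y][[q,s]]$ with the following properties.

(i) $\Phi=M+s(y+\cdots)+q(4-2y^2+\cdots)$.

(ii) If $M$ is even, then $\Phi=M+s(y+\cdots)+2q(2-y^2+\cdots)$, the series $\Phi|_{s=0}$ is even in $y$, and $\Phi\equiv sy(1+\cdots)\pmod 2$.

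(iii) Give $q,s$ values of absolute value less than $1$ in a complete, algebraically closed, nonarchimedean field. Then a root $y=z+z^{-1}$ of $P$ of multiplicity $e$ is a zero of $\Phi$ of multiplicity at least $e-1$, and
\[
|\Phi(y)|=|P'(y)\,\omega(z)(z-z^{-1})|.
\]
\end{thm}

Now put $q=v^2$ and $s=v^k$. Let $\Omega\subset E[[v]]$ be the set of roots of $P$, and let $G$ be its Galois group over $\Q(v)$, viewed as a group of permutations of $\Omega$.

For each prime $p$ fix an embedding $E\to\overline{\Q}_p$. Let $W=W_p$ be the ring of integers of the completed maximal unramified extension of $\Q_p$. Let $G_p\subseteq G$ be the Galois group of $P$ over the fraction field of $W[[v]]$. The {\em residue} of $y_z$ is the image of $\theta$ in $\overline{\F}_p$.

The group $\Gamma=\operatorname{Gal}(E/\Q)$ acts on $\Omega$ through the coefficients. Its inertia subgroup $I_p$ acts by elements of $G_p$. It fixes the roots of unity of order prime to $p$, and induces all automorphisms of those of $p$-power order.

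Let $G^*\subseteq G$ be generated by all the $G_p$. It contains the image of $\Gamma$, as the $I_p$ generate $\Gamma$. Since $W[[v]]$ is integrally closed, we have the following principle.
\begin{quote}
$(*)$ An element of $\Z[v][\Omega]$ fixed by $G_p$ lies in $W_p[[v]]$. An element fixed by $G^*$ lies in $\Z[[v]]$.
\end{quote}

\begin{thm}\label{gen}
The group $G_p$ preserves residues. It has a set of generators, each a transposition, a $3$-cycle or a product of two disjoint transpositions, with the following properties.

(i) Let $k=2$. If a generator is not a transposition, then $p$ is odd and the residues $\alpha,\beta$ of its two cycles satisfy $\alpha+\beta=1/2$. (For a $3$-cycle, take $\alpha=\beta$ to be its residue.)

(ii) All generators are transpositions in each of these cases:
\begin{itemize}
\item[(a)] $k=1$, or $k\ge3$ and $M$ is odd;
\item[(b)] $p$ is odd and $k\ge4$;
\item[(c)] $p=2$, and $k=2$, or $M\equiv2\pmod4$, or $k=3$ and $M\equiv4\pmod8$.
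\end{itemize}
\end{thm}

From now on ``generator'' means a member of one of these sets.

\section{Galois groups of the half blocks}

In this section we prove Theorem \ref{main}. By (\ref{root}), $y_z=\theta+c_zv^e+O(v^{e+1})$, where $e=\min\{k,2\}$ and
\[
c_z=w\quad(k=1),\qquad c_z=w(1-\theta)\quad(k=2),\qquad c_z=-w\theta\quad(k\ge3).
\]

\begin{lemma}\label{trans}
The group $G^*$ is transitive.
\end{lemma}
\pf If $M\le5$, then $Q_d$ is $y^2-2$ or $y^2\pm y-1$, and $\Gamma$ is transitive. Let $M\ge6$, and suppose that $S$ is a nonempty proper invariant subset of $\Omega$. By $(*)$,
\[
\prod_{S}(y-y_z)=A_0+v^eA_1+O(v^{e+1})
\]
with $A_0,A_1\in\Z[y]$ and $A_0$ monic. Expanding $-A_1/A_0=\sum_Sc_z/(y-\theta)$ in powers of $1/y$, we see that $\sum_Sc_z\theta^i\in\Z$ for all $i\ge0$.

Take $r=1,3,2$ for $k=1$, $k=2$, $k\ge3$ respectively. Then $U=(z^r-z^{-r})/(z-z^{-1})$ equals $1$, $\theta^2-1$, $\theta$ respectively, so it is a multiple of $c_z/w$ in $\Z[\theta]$. Therefore
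\[
\sum_SwU^2=\frac1M\sum_S(2-z^{2r}-z^{-2r})
\]
is a nonnegative integer, and the same holds for the complement of $S$. The sum over all of $\Omega$ is $1$ unless $M$ divides $2r$, that is, unless $k=2$ and $M=6$. Outside that case we may thus assume that $U$ vanishes on $S$. For $k=1$ this is absurd.

Let $k\ge3$. Then $S$ is the single root with $\theta=0$, and $M$ is even. By (\ref{par}) this root vanishes at $s=0$, so it begins with $(4/M)v^k$. This contradicts $(*)$.

Let $k=2$ and $M\ne6$. Then $\theta=\pm1$ on $S$. As $c_z=6/M$ for $\theta=-1$ and $c_z=0$ for $\theta=1$, the set $S$ is the single root with $\theta=1$. If $M=6$, then $Q_d$ is $y(y^2-3)$ or $y^2-1$. So we may take $S$ to be the root with $\theta=0$, where $c_z=2/3\notin\Z$, or again the root with $\theta=1$.

It remains to exclude the root with $\theta=1$ when $k=2$. Here $M\ge9$, or $M=6$ and $\eps=1$ (in which case $Q_{-1}=0$). By (\ref{ab}),
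\[
P\equiv\big((y-q)(y-q^2)-(1-q)\big)Q_{d-2}-(1-q^2)(y-q)Q_{d-3}\pmod{q^3}.
\]
From $Q_d(1)=0$ we get $Q_{d-3}(1)=0$ and $Q_{d-2}(1)=Q_{d-1}(1)$. So $P(1)\equiv-q^2Q_{d-1}(1)$, and the root is $1+(3/M)q^2+O(q^3)$. This contradicts $(*)$. \qed

A transitive group generated by transpositions is the symmetric group. So $G=S_d$ if $d=2$, and also in case (a) of Theorem \ref{gen}. In the next three lemmas we assume that
\[
d\ge3,\qquad\mbox{and either $k=2$, or $k\ge3$ and $M$ is even.}
\]

\begin{lemma}\label{pairs}
If $M\equiv2\pmod4$ and $\eps=1$, then $G_2$ contains the transposition $(y_z\ y_{-z})$ whenever $\theta\ne\pm1$.
\end{lemma}
\pf Take $p=2$. The only other root with the residue of $y_z$ is $y_{-z}$. The reduction of $z$ has odd order greater than $3$, so $\theta$, $1-\theta$ and $4-\theta^2$ are units. Hence $c_z\notin W$, and $G_2$ moves $y_z$ by $(*)$. Now apply Theorem \ref{gen}(c). \qed

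\begin{lemma}\label{prim}
The group $G^*$ is primitive.
\end{lemma}
\pf Suppose that $G^*$ preserves a nontrivial partition of $\Omega$ into classes of size $b$. Some generator moves a class, and so moves at least $2b$ points. Thus $b=2$, and $d\ge4$ is even. Write the classes as $\{y,\tau y\}$, where $\tau$ is an involution commuting with $G^*$.

A transposition in $G^*$ must be a class. So if $G_p$ is generated by transpositions, its orbits have at most two points. A generator that moves $\{y,\tau y\}$ is a product of two transpositions, one through $y$ and one through $\tau y$.

When $M$ is even we shall use one more observation. Suppose that $\tau y_z=y_{-z}$ on a $\tau$-stable set $C\subseteq\Omega$. By (\ref{par}) and (\ref{root}), $y_z+y_{-z}=2wv^k+O(v^{k+1})$. Hence, summing over the classes in $C$,
\begin{equation}\label{sq}
\sum(y+\tau y)^2=\gamma v^{2k}+O(v^{2k+1}),\qquad \gamma=\frac2{M^2}\sum_C(z-z^{-1})^4.
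\end{equation}
The left side is fixed by every element of $G^*$ that preserves $C$. As $d$ is even, there are four cases.

{\em Case 1: $M$ is odd, so $k=2$ and $M\ge9$.} Choose a prime power $p^j>1$ that divides $M$ and is not $5$. Let $C$ consist of the roots for which $\eps z$ has order $p^j$. The roots $y$ and $\tau y$ have the same stabilizer in $\Gamma$, and distinct odd orders of $\eps z$ give distinct fields $\Q(\theta)$. So $\tau C=C$, and $|C|=p^{j-1}(p-1)/2$ is even. Thus $p\equiv1\pmod4$ and $|C|\ge6$. Since $I_p$ is transitive on $C$, a generator of $G_p$ moves a class in $C$. All roots in $C$ have residue $2\eps$, so Theorem \ref{gen}(i) gives $4\eps=1/2$ in $\F_p$. Then $p$ is $3$ or $7$, a contradiction.

{\em Case 2: $M\equiv2\pmod4$, $\eps=1$, $M\ge10$.} By Lemma \ref{pairs}, $\tau y_z=y_{-z}$ for all pairs but at most one, and hence for all. With $C=\Omega$ we get $\gamma=6/M\notin\Z$ in (\ref{sq}), contrary to $(*)$.

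{\em Case 3: $M\equiv4\pmod8$, $\eps=-1$, $M\ge12$.} If $k\le3$, then $G_2$ is generated by transpositions. But the $I_2$-orbit of $y_z$ has four points when $z$ has order $2M$, a contradiction. If $k\ge4$, take an odd prime $p$ dividing $M$. Then $G_p$ is generated by transpositions. For $z$ of order $8$ we have $c_z=\pm2\sqrt2/M\notin W$. So the orbit of $y_z$ contains some $y_{z\zeta}$, where $\zeta\ne1$ has $p$-power order. It then also contains $y_{z/\zeta}$, and has at least three points, a contradiction.

{\em Case 4: $M=2^aM'$ with $a\ge3$ and $M'$ odd, $\eps=-1$.} Let $C$ consist of the roots for which $z$ has order $2^{a+1}$. These are the roots of residue $0$ at $p=2$, so $G_2$ preserves $C$. Also $C$ is the only $\Gamma$-orbit of size $2^{a-1}$, so $\tau C=C$. The group $\Gamma$ acts on $C$ as a regular cyclic group. Thus $\tau|_C$ is the unique involution of that group, namely $y_z\mapsto y_{-z}$. The sums of $z^2+z^{-2}$ and of $z^4+z^{-4}$ over $C$ vanish, so $\gamma=12\cdot2^{a-1}/M^2$ in (\ref{sq}). This is not a $2$-adic integer, contrary to $(*)$. \qed

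\begin{lemma}\label{odd}
The group $G$ contains a transposition.
\end{lemma}
\pf We may suppose that no generator is a transposition. Then $G^*\subseteq A_d$, and by $(*)$ the discriminant $\Delta$ of $P$ is a square in $\Z[[v]]$. We have $\Delta\in\Z[q]$, by (\ref{par}) if $k\ge3$, and $\Delta(0)\ne0$. So $\Delta$ is a square in $\Z[[q]]$.

Normalize the $p$-adic valuation by $\val p=1$, and fix $q_0\in p\Z_p$. The theory of Newton polygons gives the following.
\begin{quote}
$(**)$ For $q\in\overline{\Q}_p$, and for $x=\val(q-q_0)>0$ outside a finite set, $\val\Delta(q)$ is a piecewise linear function of $x$ with even slopes.
\end{quote}
We reach a contradiction in all cases but one, where we find a transposition directly.

\medskip
{\em Case 1: $M$ is even.} Suppose that Theorem \ref{gen}(c) applies. Then $G_2$ is trivial. If $\eps=1$ and $M\equiv2\pmod4$, this contradicts Lemma \ref{pairs}. Otherwise there is a root for which the order of $z$ is a multiple of $4$ greater than $4$, and $I_2$ sends it to $y_{-z}\ne y_z$, again a contradiction.

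So $k\ge3$ and $4\mid M$, and $8\mid M$ if $k=3$. If $k\ge4$ and an odd prime $p$ divides $M$, then $G_p$ is trivial by Theorem \ref{gen}(b). But $I_p$ moves the roots for which $z$ has order divisible by $M$. So $8\mid M$ in all cases, and $M$ is a power of $2$ if $k\ge4$.

If $\eps=-1$, then $d=M/2$ is even and $\Delta(0)=2^{d-1}d^d$ is not a square. So $\eps=1$ and $d=M/2-1$. Note that $s$ divides $P(0)$, by (\ref{par}).

Let $k=3$, and work over $\F_2((v))$. By (\ref{exp}), $|P(0)|=|s|$. By Theorem \ref{phi}(ii) and (iii), $|P'(y)|=|s|/|y|$ at each root. So $|\Delta|=|s|^{d-1}$, and $\Delta$ modulo $2$ has order $3(d-1)/2$ in $q$. This is odd, so $\Delta$ is not a square.

Let $k\ge4$ and $M=2^a$. If $a=3$ then $\Delta(0)=32$, so let $a\ge4$. Take $p=2$, $q_0=0$ and $6/5<x<3/2$. The Newton polygon of $Q_d$ has vertices $(2^i-1,\,a-1-i)$ for $1\le i\le a-1$. The coefficients of $P-Q_d$ have valuation at least $x$, and $\val P(0)\ge2x$. By (\ref{exp}), the coefficient of $y$ in $P$ is $\pm(M/4-q(M/4-1))$ plus terms of valuation at least $2x$, so it has valuation $x$. The segment from $(1,x)$ to $(d,0)$ has height less than $2$ throughout, and at most $2x/3<1$ at $2^{a-2}-1$. It is therefore a side of the Newton polygon of $P$.

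Thus $d-1$ roots have valuation $\nu=x/(d-1)\le x/6$, and one root has valuation at least $x$. At the latter, $\val P'=x$. At the former, $2qy^2$ is the dominant term of $\Phi$ in Theorem \ref{phi}(ii), because $1+x+2\nu<\min\{2x+\nu,\,4\}$ and $2\nu<1$. As $\val(y^2-4)=2\nu$, Theorem \ref{phi}(iii) gives $\val P'=1+x$ there. Hence $\val\Delta=x+(d-1)(1+x)$. The slope $d$ is odd, contrary to $(**)$.

\medskip
{\em Case 2: $M$ is odd, so $k=2$ and $M\ge7$.} Write $M=p^aM'$, where $p$ is the largest prime factor of $M$ and $p\nmid M'$. The set of residues is
\[
R=\{z+z^{-1}:z\in\overline{\F}_p,\ z^{M'}=\eps\},\qquad |R|=r=(M'+1)/2.
\]
Since $p^a\ge5$, each element of $R$ is the residue of a root moved by $I_p$, and hence by a generator. By Theorem \ref{gen}(i), $R$ is stable under $\alpha\mapsto1/2-\alpha$. So the odd power sums of the elements $4\alpha-1$, $\alpha\in R$, vanish.

Suppose $M'>1$, so that $p\ge5$. For $0<i<M'$ we have $\sum_R(z^i+z^{-i})=\eps^i$. The first power sum gives $r=4\eps$ in $\F_p$, which excludes $M'=3$. For $M'\ge5$ we have $\sum\alpha^2=1+2r$ and $\sum\alpha^3=4\eps$, so
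\[
0=\sum_R(4\alpha-1)^3=268\eps-48-97r=-24(5\eps+2).
\]
This forces $p=7$ and $\eps=1$. Then $M'=2r-1\equiv0\pmod 7$, a contradiction.

So $M=p^a$ and $R=\{2\eps\}$. Hence $8\eps=1$ in $\F_p$, and $(p,\eps)$ is $(3,-1)$ or $(7,1)$.

If $M=7$, then $d=3$. Put $v=5$ and reduce modulo $11$. Then (\ref{ab}) gives $P\equiv(y-6)(y^2-y+7)$, and the quadratic factor is irreducible. So $G$ contains a transposition.

Now let $a\ge2$. Put $\eta=y-2\eps$, $\ell=p^{a-1}(p-1)/2$ and $\nu=1/\ell$. Note that $\ell$ is odd. By Theorem \ref{phi}(iii),
\begin{equation}\label{vd}
\val\Delta=\sum_{P(y)=0}\val\Phi(y)-\val P(2\eps).
\end{equation}
As a polynomial in $\eta$, $Q_d$ has a Newton polygon with vertices $((p^i-1)/2,\,a-i)$ for $0\le i\le a$. So $\ell$ of its roots have $\val\eta=\nu$, and the others have $\val\eta\ge p\nu$. This remains true for $P$ provided that $\val q>a-1$ and $\val P(2\eps)\ge a$.

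For $p=3$, take $q_0=0$ and $x$ near $a-2\nu$. Then $x>a-1$ and $2x>a$. We have
\[
\pm P(-2)=M+(2M-6)q+O(q^2),\qquad \Phi=M+q(-6+9\eta-2\eta^2)+O(q^2).
\]
So $\val P(-2)=a$, and (\ref{vd}) equals $\ell\min\{a,\,x+2\nu\}+(d-\ell-1)a$.

For $p=7$, both $P(2)$ and $\Phi(2)$ have the form $M-2q+O(q^2)$. Let $q_0\in7\Z_7$ be the zero of $P(2)$, so that $\val q_0=a$. By Theorem \ref{phi}(iii), $q_0$ is also the zero of $\Phi(2)$. Take $x$ near $a+2\nu$. Then $\val q=a$ and $\val P(2)=\val\Phi(2)=x$, while
\[
\Phi(y)=\Phi(2)+q\eta(-7-2\eta+O(q)).
\]
So (\ref{vd}) equals $\ell\min\{x,\,a+2\nu\}+(d-\ell-1)x$.

For both primes the slope jumps by the odd number $\ell$, contrary to $(**)$. \qed

\pf ({\em of Theorem \ref{main}}) A primitive group containing a transposition is the symmetric group. So the lemmas above and Lemma \ref{darb} show that $\chi^\pm_{n,k}$ has Galois group $S_d$ over $\Q(v)$.

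At $v=1$ the matrix $N_k$ is a block of the ordinary $n$-cube, and has the distinct eigenvalues $2j$, $k\le j\le n-k$ {\bf\cite[Theorem 3.2]{s1}}. Hence the splitting field of $\chi^\pm_{n,k}$ embeds in $\Q((v-1))$, and $\Q$ is algebraically closed in it. The Galois group is therefore unchanged over $\C(v)$. \qed

\section{Integer values of $q$}

In this section we prove Theorem \ref{num}. Let $P=P_m^-$, with $d=\lceil m/2\rceil\ge2$. We first fix $q$ and let $s$ vary.

\begin{lemma}\label{pencil}
For each integer $q\ge2$, the Galois group of $P$ over $\Q(s)$ is $S_d$.
\end{lemma}
\pf Let $p$ be a prime dividing $q$, and let $0\le i\le d-2$. Put $s=q^{-i}\sigma$, and complete $\Q(s)=\Q(\sigma)$ with respect to the $p$-adic Gauss norm in $\sigma$. In (\ref{ab}) we have $|a_0|>\cdots>|a_{i-1}|>1$. The entry $a_i$ reduces to $\sigma$, and the later $a_j$ and all the $b_j$ reduce to their values at $q=s=0$.

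So the Newton polygon of $P$ has $i$ sides of length one, which give $i$ roots in the completion. The remaining monic factor reduces to $Q_{d-i}-\sigma Q_{d-i-1}$. This is irreducible over $\F_p(\sigma)$, since $Q_0=1$ makes consecutive $Q_j$ coprime modulo $p$. Thus the Galois group has a subgroup that fixes $i$ roots and is transitive on the others. By induction on $i$, it is $(d-1)$-transitive. \qed

\pf ({\em of Theorem \ref{num}}) (i) For integers $q\ge2$ and $s\ge1$, the roots $y_1,\ldots,y_d$ of $P$ are distinct algebraic integers, because all $b_j$ are positive. For a proper subgroup $H$ of $S_d$, let ${\cal A}_H$ be the set of coefficients of
\[
\prod_{h\in H}\Big(X-\sum_jT_jy_{h(j)}\Big),
\]
as a polynomial in $X,T_1,\ldots,T_d$. The Galois group over a field lies in $H$ exactly when ${\cal A}_H$ lies in that field. So it is enough to show, for each $H$, that ${\cal A}_H\subset\Z$ for only finitely many $(q,k)$, where $s=q^{k/2}$.

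{\em Fixed $k$.} As polynomials in $q$, the $a_i$ have the distinct degrees $k/2+m-i$, and $\deg b_i=m+1<\deg a_{i-1}+\deg a_i$. So the Newton polygon of $P$ at $q=\infty$ has $d$ distinct integer slopes, and the roots are convergent series in $\Q((1/q))$. By Theorem \ref{main}, some $\alpha\in{\cal A}_H$ is not a polynomial in $q$. Write $\alpha=A(q)+\rho(q)$, where $A\in\Q[q]$ and $\rho$ is a nonzero series in negative powers of $q$. If $\alpha(q)\in\Z$, then a fixed nonzero multiple of $\rho(q)$ is an integer. This is impossible for large $q$.

{\em Large $k$.} The numbers $y_j/s$ are the eigenvalues of $\operatorname{diag}(q^i+q^{m-i})+Z/s$. Here $Z$ is tridiagonal, with entries in $\Z[q]$ of absolute value at most $q^m$, and the numbers $q^i+q^{m-i}$, $0\le i<d$, are distinct integers. By Gershgorin's theorem, for complex $s$ with $|s|\ge q^{m+4}$ these eigenvalues are simple, analytic in $1/s$, and bounded by $q^{m+2}$. Their Taylor coefficients are rational functions of $q$ over $\Q$, with no pole at any $q\ge2$. By Cauchy's estimate, each $\alpha\in{\cal A}_H$ has an expansion
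\[
\alpha=\sum_{r\ge-C}\alpha_r(q)s^{-r},\qquad|\alpha_r(q)|\le q^{C(r+C+1)},
\]
where the $\alpha_r$ are rational functions of the same kind and $C$ depends only on $m$.

By Lemma \ref{pencil}, for each integer $q\ge2$ there are $\alpha\in{\cal A}_H$ and $r\ge1$ with $\alpha_r(q)\ne0$. A nonzero rational function has finitely many zeros, so we can always take $r\le r_0$, with $r_0$ independent of $q$. Let $D\in\Z[q]$, with no zero at any $q\ge2$, clear the denominators of all the $\alpha_r$ with $r\le r_0$.

Given $q$, choose such an $\alpha$, and the least $r\ge1$ with $\alpha_r(q)\ne0$. If $\alpha$ is an integer, then so is
\[
D(q)\sum_{j\ge r}\alpha_j(q)s^{-j}=s^{-r}\big(D(q)\alpha_r(q)+O(q^{C'}/s)\big).
\]
Here $D(q)\alpha_r(q)$ is a nonzero integer of absolute value at most $q^{C'}$, and the constants depend only on $m$. So there is $k_0$, independent of $q$, such that for $k\ge k_0$ the displayed number is nonzero and of absolute value less than $1$. Thus there are no exceptions with $k\ge k_0$, and finitely many for each $k<k_0$.

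(ii) Given $n\ge9$, choose $m\in\{9,10,11,12\}$ with $m\equiv n\pmod4$. Then $k=(n-m)/2$ is even and nonnegative, and $\lceil m/2\rceil\ge5$. Apply (i) to these four values of $m$. \qed

\section{Multiple roots and inertia groups}

It remains to prove Theorems \ref{phi} and \ref{gen}.

\medskip
\pf ({\em of Theorem \ref{phi}}) Write $P=\sum_{j=0}^df_jQ_{d-j}$. The $f_j$ lie in $\Z[q,s]$. This is clear if $Q_0=1$. If $Q_0=2$, the $Q_j$ span the polynomials with even constant term, and $P(0)$ is divisible by $2$ because the last row of the half block is. We have $f_0=1$, and by (\ref{exp}),
\[
f_1\equiv-s,\qquad f_2\equiv q,\qquad f_j\equiv0\quad(j\ge3)\pmod{(q^2,sq)}.
\]
If $M$ is even, (\ref{par}) shows that $s$ divides $f_j$ for odd $j$.

Put $f=\sum_jf_jz^j$, $f^*=f(1/z)$ and $\partial=z\,d/dz$. With $y=z+z^{-1}$, define
\[
\Phi=M+\frac{\partial f^*}{f^*}-\frac{\partial f}{f}
=M-\frac1{ff^*}\sum_{i,j}jf_if_j\,(z^{i-j}+z^{j-i}).
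\]
Both $ff^*$ and the double sum are polynomials in $y$, and $ff^*\equiv1$ modulo $(q,s)$. So $\Phi\in\Z[y][[q,s]]$. The terms with $i=0$ and $j=1,2$ give (i).

Let $M$ be even. The terms with odd $j$ are divisible by $s$, and those with even $j$ by $2q$. At $s=0$, $f$ is even in $z$. Modulo $2$, every $z^r+z^{-r}$ is divisible by $y$. These three facts give (ii).

By (\ref{cheb}), the polynomial $g=\omega(z)z^dP(y)$ equals $z^Mf^*-\eps f$. Differentiating gives
\begin{equation}\label{id}
\partial g=\Big(M+\frac{\partial f^*}{f^*}\Big)g+\eps f\Phi.
\end{equation}
In the setting of (iii), the roots of $P$ satisfy $|y|\le1$, so $|z|=|f|=|f^*|=1$ there. At a root, $\partial g=\omega(z)z^d(z-z^{-1})P'(y)$, and (\ref{id}) gives the formula for $|\Phi(y)|$. If $(y-y_0)^e$ divides $P$, then $(y-y_0)^{e-1}$ divides $g$ and $\partial g$ as Laurent polynomials in $z$. By (\ref{id}) it divides $ff^*\Phi$, which is a polynomial in $y$. This proves (iii). \qed

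We use the Zariski--Nagata purity theorem {\bf\cite{n}} in the following form. If a normal domain is finite over a regular local ring, contains it, and is unramified over it at all primes of height one, then it is \'etale over it.

\medskip
\pf ({\em of Theorem \ref{gen}}) The ring $A=W[[v]]$ is complete, regular and local, with algebraically closed residue field. So it has no nontrivial connected finite \'etale extension. Let $B$ be its integral closure in the splitting field of $P$. Then $B$ is local with residue field $\overline{\F}_p$, and the residue of a root is its image in this field. Hence $G_p$ preserves residues.

The inertia groups of the height one primes of $B$ generate a normal subgroup of $G_p$. Its ring of invariants in $B$ is unramified over $A$ in height one, so it equals $A$ by purity. Therefore these inertia groups generate $G_p$, and we take their nontrivial elements as generators.

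Fix a height one prime $\mathfrak Q$ of $B$. Its inertia group permutes only roots that are congruent modulo $\mathfrak Q$. If $v\in\mathfrak Q$, then $p\notin\mathfrak Q$ and $P\equiv Q_d$ has distinct roots. So let $v\notin\mathfrak Q$. Then $B/\mathfrak Q$ embeds in the valuation ring of a complete, algebraically closed field, with $0<|v|<1$ and $|p|<1$.

By Weierstrass preparation, the number of zeros of $\Phi$ in $|y|\le1$ is the largest $i$ for which the coefficient of $y^i$ has maximal absolute value. If $p\nmid M$ there are no zeros. For $p\mid M$, Theorem \ref{phi} gives
\[
\Phi=\begin{cases}
M+v(y+O(v)),&k=1,\\
M+q(4+y-2y^2+O(v)),&k=2,\\
M+q(4-2y^2+O(v)),&k\ge3,\ p\mbox{ odd},\\
M+s(y+O(v))+2q(2-y^2+O(v)),&k\ge3,\ p=2.
\end{cases}
\]
In every case there are at most two zeros. So by Theorem \ref{phi}(iii), $P$ has modulo $\mathfrak Q$ at worst one double root, two double roots, or one triple root. This proves the claim about cycle types.

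Suppose that some element of the inertia group is neither the identity nor a transposition. Then $\Phi$ has two zeros $y_1,y_2$. They are both double roots of $P$, or they are equal and form a triple root. Two zeros are impossible for $k=1$. For $k=2$ they force $p$ to be odd and $\bar y_1+\bar y_2=1/2$, where the bar denotes the residue. This proves (i), and (ii) for $k\le2$. Let $k\ge3$.

If $M$ is odd, then $p$ is odd and $\bar y_1+\bar y_2=0$. Write $\bar y_i=z_i+z_i^{-1}$ with $z_i^M=\eps$. Then $z_2=-z_1^{\pm1}$, so $\eps=-\eps$, a contradiction. This completes (a).

If $p=2$, two zeros require $|s|\le|2q|$ and $|M|\le|2q|$. The first inequality excludes characteristic $2$. The second then excludes $M\equiv2\pmod4$. For $k=3$ and $M\equiv4\pmod8$ they read $|v|\le|2|\le|v|^2$, which is false. This proves (c).

Finally, let $p$ be odd and $M$ even, and put $\delta=-y_1-y_2$. The divided difference of $\Phi$ at $y_1,y_2$ (its derivative if $y_1=y_2$) vanishes. By Theorem \ref{phi}(ii) this divided difference is a unit times $q\delta$, plus a multiple of $s$. So $|\delta|\le|s/q|<1$. By (\ref{par}) and (\ref{exp}),
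\[
P(y)-(-1)^dP(-y)=2sT(y),\qquad T\equiv-Q_{d-1}\pmod q,
\]
with $T\in\Z[q,s][y]$. Since $y_2$ is a multiple root, $P(-y_2)=2sT(-y_2)$ and $P'(-y_2)=2sT'(-y_2)$. Moreover $T(-y_2)$ is a unit, because $Q_d(-\bar y_2)=0$ and $Q_d,Q_{d-1}$ are coprime in odd characteristic. As $-y_2=y_1+\delta$, we obtain
\[
|2P(y_1+\delta)-\delta P'(y_1+\delta)|=|s|.
\]
Expand the left side in powers of $\delta$. The terms of degree $0$ and $1$ vanish because $y_1$ is a multiple root, and the terms of degree $2$ cancel. Hence $|s|\le|\delta|^3\le|s/q|^3$. This says that $k\ge3(k-2)$, so $k\le3$. Together with (a), this proves (b). \qed

\end{document}
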